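# Refraction–reflection strategies are optimal for every Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve de Finetti's dividend problem with capital injection and a bounded dividend rate for every Lévy process that admits an admissible strategy. Noba proved that a refraction–reflection strategy is optimal under two further hypotheses: solvability of the refraction equation, and smoothness of a first-passage transform. We show that the first always holds, and that the second can fail but is not needed. We also let the maximal rate be a concave function of the surplus, determine all optimal thresholds, and give a necessary and sufficient condition for uniqueness of the optimal strategy.

## 1. Introduction

### The problem

Let $X$ be a real Lévy process with $X_0=0$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $\sigma$ be its Gaussian coefficient and $\Pi$ its Lévy measure. If $X$ has bounded variation, write $X_t=\delta t+\sum_{s\le t}\Delta X_s$.

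Fix $q>0$ and $\beta>1$. Let $F:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and not identically zero, with $K:=F'(0+)<\infty$. The classical case is $F\equiv\alpha$. Our only assumption on $X$ is
$$\int_{(-\infty,-1)}|z|\,\Pi(dz)+\int_{(1,\infty)}F(z)\,\Pi(dz)<\infty.\tag{A}$$

A *strategy from $x\ge0$* is a pair $\pi=(l,R)$, where $l$ is progressively measurable and $R$ is adapted, càdlàg and nondecreasing with $R_{0-}=0$. We require
$$U_t:=x+X_t-\int_0^tl_s\,ds+R_t\ge0,\qquad 0\le l_t\le F(U_t)\ \text{a.e.},\qquad E\int_{[0,\infty)}e^{-qt}dR_t<\infty .$$
Its payoff is
$$J(\pi)=E\int_0^\infty e^{-qt}l_t\,dt-\beta E\int_{[0,\infty)}e^{-qt}dR_t,$$
and $V(x)$ is the supremum of these payoffs. A negative initial capital only forces an initial injection, so that $V(x)=V(0)+\beta x$ for $x<0$. For bounded $F$, condition (A) is necessary for any strategy to exist [N, Remark 3.2].

For $b\ge0$, put $h_b(y)=0$ for $y<b$ and $h_b(y)=F(y)$ for $y>b$. Following [N], put $h_b(b)=\delta$ if $X$ has bounded variation and $\delta\in[0,F(b)]$, and $h_b(b)=0$ otherwise. The *refracted* process $Y=Y^{x,b}$ and the *refracted–reflected* process $Z=Z^{x,b}$ are defined by
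$$Y_t=x+X_t-\int_0^th_b(Y_s)\,ds,\tag{1}$$
$$Z_t=x+X_t-\int_0^th_b(Z_s)\,ds+R^*_t\ge0,\qquad \int Z_t\,dR^*_t=0,\tag{2}$$
where $R^*$ is càdlàg and nondecreasing with $R_0^*=0$. The *refraction–reflection strategy* is $\pi^b=(h_b(Z),R^*)$.

Let $\mathbf e$ be an independent exponential time of rate $q$, and write
$$m_t^{x,b}=\inf_{s\le t}Y_s^{x,b},\qquad \nu_b(x)=P(m^{x,b}_{\mathbf e}<0).$$

### Previous results

For $F\equiv\alpha$, optimality of some $\pi^b$ was proved for spectrally positive $X$ in [PY] and for spectrally negative $X$ in [PYY]. The strongest result I know for two-sided jumps is Noba's [N, Theorem 5.2]. It says that $\pi^{b^*}$ is optimal for $b^*=\inf\{b>0:\beta\nu_b(b)<1\}$, under (A) and two further hypotheses.

* **(N1)** Equation (1) has a unique strong solution [N, Assumption 2.2].
* **(N2)** If $X$ has unbounded variation, then $\nu_b$ has a locally bounded, a.e. continuous Lebesgue density on $(0,\infty)$ for each $b>0$ [N, Assumption 5.1].

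Hypothesis (N1) is known when $X$ has bounded variation, when $\sigma>0$, and when $\Pi$ is finite on one half-line; see [KL], [N] and the list in [NPY]. Hypothesis (N2) is verified in [N] for hyperexponential processes with $\sigma>0$. The same two kinds of hypothesis appear in the running-cost problem of [NPY].

Recently Noba [N26] dispensed with smoothness assumptions, and characterized the optimal strategies, for dividends paid at discrete times in Markov additive models. That paper mentions the bounded-rate problem only as a possible further application.

For nonconstant differentiable $F$, the problem was solved for Brownian motion in [RRS] and for diffusions in [GMRR]. I know of no such result for processes with jumps.

### New results

**Theorem 1.** *Let $X$ be any Lévy process.*

*(a) Let $h:\mathbb R\to[0,\infty)$ be nondecreasing. If $X$ has bounded variation, suppose that $h(y)=\delta$ whenever $h(y-)\le\delta\le h(y+)$. Then $Y_t=x+X_t-\int_0^th(Y_s)ds$ has a unique strong solution. In particular, (N1) always holds.*

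*(b) Equation (2) has a unique strong solution for all $x,b\ge0$.*

**Theorem 2 (main theorem).** *Assume (A). There is a nonempty compact interval $B=[b_-,b_+]\subset[0,\infty)$, defined in (9), with the following properties.*

*(a) The strategy $\pi^b$ is optimal from every $x\ge0$ if and only if $b\in B$.*

*(b) The surplus $U$ of any optimal strategy from $x$ satisfies $Z^{x,b_-}\le U\le Z^{x,b_+}$ a.s. The optimal strategy is unique from every $x$, up to null sets, if and only if $b_-=b_+$.*

*(c) If $X$ has unbounded variation, then $b_-=b_+>0$. Moreover $V$ is $C^1$ and strictly concave on $[0,\infty)$, with $V'(0)=\beta$ and $V'(b_+)=1$.*

*(d) If $F\equiv\alpha$ and $M=-m^{0,0}_{\mathbf e}$, then*
$$B=\{b\ge0:\ P(M>b)\le1/\beta\le P(M\ge b)\},\qquad b_+=b^*.$$
*If also $X$ has unbounded variation, then $V'=\beta\nu_{b^*}$.*

Thus Noba's theorem holds under the necessary condition (A) alone. This cannot be obtained by verifying (N2), as the next result shows.

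**Theorem 3.** *There is a symmetric Lévy process of unbounded variation, with bounded jumps, such that for $F\equiv\alpha$ and all $\alpha,q,b>0$ the function $\nu_b$ is not locally absolutely continuous on $(0,\infty)$. For this process (N2) fails, and $V'$ is not locally absolutely continuous.*

Section 8 removes the two corresponding hypotheses from [NPY] as well.

### Tools and credit

We replace the Hamilton–Jacobi–Bellman verification argument by a pathwise inequality, in the spirit of first-order conditions for concave control problems (see, e.g., [BR]). The mixing of two ruin times in Section 3 adapts the randomization in [N]. The uniqueness argument for monotone drifts is classical and is used in [KL]. Lemma 5 uses the argument behind the Meyer–Tanaka formula. Section 5 uses Topkis's lattice argument [T]. Lacunary Lévy measures like the one in Section 7 appear in [O].

Besides standard stochastic calculus, we use two facts about a Lévy process $X$ of unbounded variation.

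* **(R)** Almost surely, $\inf\{t>0:X_t<0\}=0$ (Rogozin; see [K, Theorem 6.5]).
* **(S)** $P(\sup_{s\le t}|X_s|\le\varepsilon)>0$ for all $t,\varepsilon>0$ (Simon [S]; see also [AD, Proposition 1.1]).

We also use the chain rule for a càdlàg function $D$ of finite variation:
$$d(D^+)=\chi\,dD,\qquad 
\chi_s=\begin{cases}1_{\{D_s>0\}},&\Delta D_s=0,\\ \Delta(D^+)_s/\Delta D_s,&\Delta D_s\ne0.\end{cases}\tag{3}$$
It follows by approximating $y^+$ by $C^1$ functions whose derivatives increase to $1_{(0,\infty)}$. Here $0\le\chi\le1$, and convexity gives $d(D^+)\le1_{\{D>0\}}dD$.

## 2. Construction of the processes

Let $h:\mathbb R\to[0,\infty)$ be nondecreasing, with left and right limits $\underline h$ and $\overline h$. For a càdlàg path $\xi$, consider two relaxed problems, in which $L_t=\int_0^tl_s\,ds$.

* **(I)** $y=\xi-L$, with $\underline h(y_t)\le l_t\le\overline h(y_t)$ a.e.
* **(II)** $z=\xi-L+r\ge0$, with $\underline h(z_t)\le l_t\le\overline h(z_t)$ a.e. Here $\xi_0\ge0$, and $r$ is càdlàg and nondecreasing with $r_0=0$ and $\int z\,dr=0$.

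By Skorokhod's lemma, the reflection conditions in (II) amount to $r_t=\sup_{s\le t}(L_s-\xi_s)^+$.

**Lemma 4.** *Both problems have solutions. The paths $y$ and $z$ are unique on every interval $[0,T]$, and are measurable, nonanticipating functions of $\xi$.*

*Moreover, let $\varepsilon\ge0$. Suppose that $\xi^1-\xi^2$ is a constant not exceeding $\varepsilon$, and that $h^1(v)\ge h^2(u)$ whenever $v>u+\varepsilon$. Then $y^1\le y^2+\varepsilon$ and $z^1\le z^2+\varepsilon$.*

*Proof.* We start with the comparison. The function $D=z^1-z^2-\varepsilon$ has finite variation, and $D_0\le0$. On $\{D>0\}$ we have $l^1\ge l^2$ a.e. This set is not charged by $dr^1$, because $z^1>0$ there. Hence $1_{\{D>0\}}dD\le0$, and (3) gives $D^+=0$. The same argument without $r^1,r^2$ applies to (I). Taking equal data and $\varepsilon=0$ gives uniqueness.

For existence, put $h_n(u)=n\int_{u-1/n}^uh(v)dv$. Fix $T$ and let $C=2\sup_{[0,T]}|\xi|$. Every continuous nondecreasing $L$ with $L_0=0$ produces paths $y,z\le C$ on $[0,T]$. The maps $L\mapsto y$ and $L\mapsto z$ are nonanticipating and Lipschitz in the supremum norm, and $h_n$ is Lipschitz on $(-\infty,C]$. Picard iteration therefore solves $L^n_t=\int_0^th_n(y^n_s)ds$.

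The functions $L^n$ are $h(C)$-Lipschitz on $[0,T]$. Along a subsequence, $L^n\to L$ and $y^n\to y$ locally uniformly. Since $h(u-1/n)\le h_n(u)\le h(u)$, Fatou's lemma gives
$$\int_s^t\underline h(y_u)\,du\le L_t-L_s\le\int_s^t\overline h(y_u)\,du .$$
So $y$ solves (I). By uniqueness the whole sequence $y^n$ converges, which gives measurability and nonanticipation. The proof for (II) is identical. ∎

**Lemma 5.** *Let $X$ have unbounded variation, and let $S=X+A$, where $A$ is adapted, càdlàg and of finite variation. For each $a\in\mathbb R$, the set $\{t:S_t=a\}$ is a.s. Lebesgue-null.*

*Proof.* Put $\Theta_t=\int_0^t1_{\{S_{s-}=a\}}ds$ and $f_\varepsilon(y)=\sqrt{\varepsilon^2+(y-a)^2}$. In Itô's formula for the convex function $f_\varepsilon$, the second-order term and all jump corrections are nonnegative. We have $f_\varepsilon'(a)=0$ and $f_\varepsilon''(a)=1/\varepsilon$. Keeping only the times with $S_{s-}=a$ gives
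$$\frac{\sigma^2\Theta_t}{2\varepsilon}+\sum_{0<s\le t}1_{\{S_{s-}=a\}}\Big(\sqrt{\varepsilon^2+(\Delta S_s)^2}-\varepsilon\Big)\le f_\varepsilon(S_t)-f_\varepsilon(S_0)-\int_0^tf_\varepsilon'(S_{s-})\,dS_s .$$
As $\varepsilon\downarrow0$, the functions $f'_\varepsilon$ converge pointwise and boundedly. So the right side converges in probability to a finite limit. Hence $\sigma^2\Theta_t=0$ and $\sum_{s\le t}1_{\{S_{s-}=a\}}|\Delta S_s|<\infty$ a.s.

The jumps of $A$ are summable on compact intervals. Thus the increasing process $\sum_{s\le t}1_{\{S_{s-}=a\}}(|\Delta X_s|\wedge1)$ is finite. It has bounded jumps, so it is locally integrable, and its compensator $\Theta_t\int(|z|\wedge1)\Pi(dz)$ is finite.

Unbounded variation means that $\sigma>0$ or $\int(|z|\wedge1)\Pi(dz)=\infty$. In either case $\Theta_t=0$. ∎

**Proof of Theorem 1.** Solutions of the equations solve (I) or (II) with $\xi=x+X$. So Lemma 4 gives uniqueness of $Y$ and $Z$, and (2) then determines $R^*$.

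(a) Let $Y$ solve (I). It is adapted, and we must show that $l_t=h(Y_t)$ a.e. It suffices to check this on $\{Y=a\}$ for each of the countably many discontinuities $a$ of $h$.

If $X$ has unbounded variation, this set is null by Lemma 5. Otherwise $Y$ has derivative $\delta-l_t$ a.e., and this derivative vanishes a.e. on $\{Y=a\}$. If that set has positive measure, then $\delta\in[\underline h(a),\overline h(a)]$, and so $l_t=\delta=h(a)$ a.e. on it.

(b) Take a solution $(Z,l,r)$ of (II) with $h=h_b$. Let $\dot r$ be the density of the absolutely continuous part of $dr$. It vanishes a.e. on $\{Z>0\}$. Subtract $(l\wedge\dot r)\,dt$ from both $l\,dt$ and $dr$. Since $\underline h_b(0)=0$, this gives a solution $(Z,l^*,R^*)$ of (II) with
$$l^*_t\,\dot R^*_t=0\quad\text{a.e.}\tag{4}$$
The argument of (a) shows that $l^*=h_b(Z)$ a.e., except possibly on $\{Z=0\}$ when $b=0$ and $X$ has bounded variation. On that set $l^*-\dot R^*=\delta$ a.e., so (4) gives $l^*=\delta^+$. If the set has positive measure, then $\delta^+\le F(0)$, and hence $\delta^+=h_0(0)$. Thus (2) holds, and it shows that $R^*$ is adapted. ∎

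From now on $Y^{x,b}$ and $Z^{x,b}$ denote the pathwise solutions from Lemma 4. The comparison in that lemma gives
$$Y^{x,b}\le Y^{x',b'}+\varepsilon,\qquad Z^{x,b}\le Z^{x',b'}+\varepsilon,\qquad\text{where }\varepsilon=(x-x')^+\vee(b-b')^+.\tag{5}$$
So both processes are nondecreasing and Lipschitz in $(x,b)$, uniformly in time.

**Lemma 6 (restarting).** *Let $Z=Z^{x,b}$. For $s\ge0$, let $Y^{(s)}$ solve (I) with $h=h_b$ and $\xi_u=Z_s+X_{s+u}-X_s$, and let $m^{(s)}$ be its running infimum. Almost surely, for all $s\le t$,*
$$m^{(s)}_{t-s}\ge0\iff R^*_t=R^*_s,\qquad\qquad m^{(s)}_{t-s}>0\iff\inf_{[s,t]}Z>0 .$$
*In either case $Z_{s+u}=Y^{(s)}_u$ for $u\le t-s$.*

*Proof.* If $R^*_t=R^*_s$, then $Z_{s+\cdot}$ solves (I) on $[0,t-s]$. It therefore equals $Y^{(s)}$ there, and $m^{(s)}_{t-s}\ge0$.

Conversely, if $m^{(s)}_{t-s}\ge0$, then $Y^{(s)}$ solves (II) on $[0,t-s]$ with $r=0$, so it equals $Z_{s+\cdot}$. Subtracting the two equations shows that $R^*$ is absolutely continuous on $[s,t]$ with $\dot R^*\le l^*$. By (4), $R^*$ is constant there.

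Either side of the second equivalence implies $R^*_t=R^*_s$, and then the two paths agree. ∎

**Lemma 7.** *Under (A), each $\pi^b$ is a strategy, and every strategy satisfies $E\int_0^\infty e^{-qt}l_t\,dt<\infty$.*

*Proof.* Let $P_t$ be the sum of the jumps of $X$ larger than $1$ up to time $t$. Put $G_t=\sup_{s\le t}|X_s-P_s|$. By (A), the Lévy process $X-P$ has finite mean, so $EG_t\le C(1+t)$. Since $F$ is subadditive, for $y\ge0$,
$$F(y+P_t)\le F(0)+Ky+\sum_{s\le t}F(\Delta X_s)1_{\{\Delta X_s>1\}}.$$
The last sum has mean $t\int_{(1,\infty)}F\,d\Pi<\infty$.

Every strategy satisfies $U_t\le x+G_t+R_t+P_t$, which proves the second claim. Skorokhod's formula gives $Z_t\le x+2G_t+P_t$ and $R^*_t\le G_t+\int_0^tF(Z_s)ds$, which proves the first. ∎

## 3. The thresholds

Let $\rho=q+K$. Let $k^0$ and $k^1$ be the left and right derivatives of $F$, with $k^0(0)=K$. For $i=0,1$, define
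$$c^i(y,u)=q\beta+Ku-k^i(y)\,(u-\beta+1)^+ .$$
Each $c^i$ is nondecreasing in both variables and $K$-Lipschitz in $u$. The function $c^0$ is lower semicontinuous and $c^1$ is upper semicontinuous. For $u\in[0,\beta]$,
$$q\beta+K\min(u,\beta-1)\le c^0(y,u)\le c^1(y,u)\le\rho\beta.\tag{6}$$

For bounded Borel $w$ on $[0,\infty)$, set
$$(\Phi^i_bw)(x)=E\int_0^\infty e^{-\rho t}I^i_t\,c^i\big(Y^{x,b}_t,w(Y^{x,b}_t)\big)\,dt,\qquad I^0_t=1_{\{m^{x,b}_t>0\}},\quad I^1_t=1_{\{m^{x,b}_t\ge0\}}.\tag{7}$$
These maps are contractions in the supremum norm, with constant $K/\rho<1$. So for $\theta\in[0,1]$ there is a unique bounded Borel solution $w_{b,\theta}$ of
$$w=(1-\theta)\,\Phi^0_bw+\theta\,\Phi^1_bw.\tag{8}$$

**Lemma 8.**

*(i) We have $0\le w_{b,0}\le w_{b,\theta}\le w_{b,1}\le\beta$, and $w_{b,\theta}(x)$ is nondecreasing in $x$ and in $b$.*

*(ii) As functions of $(x,b)$, $w_{b,0}(x)$ is lower semicontinuous and $w_{b,1}(x)$ is upper semicontinuous.*

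*(iii) $w_{b,\theta}(x)$ is continuous in $\theta$ and in $\beta$.*

*Proof.* Iterate (8) starting from $w=0$. The iterates converge uniformly in $(x,b)$. Each iteration preserves (i), by (5), (6) and the monotonicity of $c^i$.

Each iteration also preserves (ii). Indeed, $Y_t^{x,b}$ and $m_t^{x,b}$ are continuous in $(x,b)$. So the integrand in (7) is bounded, and is lower semicontinuous for $i=0$ and upper semicontinuous for $i=1$. Fatou's lemma then applies.

For (iii), changing $\theta$ to $\theta'$ moves the right side of (8) by at most $\beta|\theta-\theta'|$. Changing $\beta$ to $\beta'$ moves it by at most $|\beta-\beta'|$. The fixed point moves by at most $\rho/q$ times these amounts. ∎

Put $W^i(b)=w_{b,i}(b)$, and define
$$B=B(\beta)=\{b\ge0:\ W^0(b)\le\beta-1\le W^1(b)\}.\tag{9}$$

**Lemma 9.** *The set $B$ is the nonempty compact interval with endpoints*
$$b_-=\min\{b:W^1(b)\ge\beta-1\},\qquad b_+=\max\{b:W^0(b)\le\beta-1\}.$$

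*Proof.* The functions $W^0\le W^1$ are nondecreasing, and $W^0(0)=0$. Let $\omega=\lim_{b\to\infty}W^0(b)$.

No dividends are paid below $b$. Considering the last time before $t$ at which the path was at or above $b$, we get $m^{b,b}_t\ge b-2\sup_{s\le t}|X_s|$. This tends to infinity with $b$. Also $w_{b,0}(y)\ge W^0(b\wedge y)$. Hence (6), (7) and Fatou's lemma give
$$\rho\omega\ge q\beta+K\min(\omega,\beta-1).$$
If $\omega\le\beta-1$, this says $\omega\ge\beta$, which is absurd. So $\omega>\beta-1$.

By semicontinuity, $b_-$ and $b_+$ therefore exist and are finite. Every $b<b_-$ satisfies $W^0(b)\le W^1(b)<\beta-1$. Hence $b_-\le b_+$, and $B=[b_-,b_+]$. ∎

## 4. Optimality

Let $\pi$ and $\tilde\pi$ be strategies from $x'$ and $x$, respectively. Put $D=U-\tilde U$ and $\eta=l-\tilde l$. Then
$$D_t=x'-x-\int_0^t\eta_s\,ds+R_t-\tilde R_t .$$
By Lemma 7, $E\int_0^\infty e^{-qt}(|D_t|+|\eta_t|)dt<\infty$. This justifies all uses of Fubini's theorem below. Integrating the last display against $qe^{-qt}dt$ gives
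$$J(\pi)-J(\tilde\pi)=\beta(x'-x)-E\int_0^\infty e^{-qt}\big[(\beta-1)\eta_t+q\beta D_t\big]dt.\tag{10}$$

Fix $b\in B$. By Lemma 8(iii), there is $\theta$ such that $w=w_{b,\theta}$ satisfies $w(b)=\beta-1$. Then $\varphi=\beta-w$ is nonincreasing, and $\varphi(b)=1$.

**Proposition 10.** *Let $\pi^b$ start from $x\ge0$, and let $\pi$ be any strategy from $x'\ge0$. Then*
$$J(\pi)\le J(\pi^b)+\varphi(x)(x'-x).$$

*Proof.* Take $\tilde\pi=\pi^b=(l^*,R^*)$, with surplus $Z$. For $s\le t$, put
$$I^0_{s,t}=1_{\{\inf_{[s,t]}Z>0\}},\qquad I^1_{s,t}=1_{\{R^*_t=R^*_s\}}.$$
Both are nondecreasing in $s$. If either equals $1$, then $R^*$ is constant on $[s,t]$.

**Step 1: a pathwise inequality.** We claim that, for $i=0,1$ and all $t$,
$$e^{Kt}D_t\ \ge\ (x'-x)\,I^i_{0,t}+\int_0^tI^i_{s,t}\,e^{Ks}(KD_s-\eta_s)\,ds.\tag{11}$$
Whenever $R^*$ is constant on $[g,t]$, integration by parts and $dR\ge0$ give
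$$e^{Kt}D_t\ge e^{Kg}D_g+\int_g^te^{Ks}(KD_s-\eta_s)\,ds.\tag{12}$$
If $I^i_{0,t}=1$, take $g=0$ and use $D_0\ge x'-x$.

Otherwise take $g=\sup\{s\le t:I^i_{s,t}=0\}$. By right-continuity, $R^*$ is constant on $[g,t]$. The integrals in (11) and (12) coincide, so it suffices to show that $D_g\ge0$.

The path $Z$ cannot be bounded away from zero on a neighbourhood of $g$. If it were, $R^*$ would be constant there, and $I^i_{s,t}$ would equal $1$ for all $s\le t$ near $g$. This contradicts the definition of $g$. Two cases remain.

* If $Z_g=0$, then $D_g=U_g\ge0$.
* If $g>0$ and $Z_{g-}=0<Z_g$, then $R^*$ does not jump at $g$. Hence $D_g\ge D_{g-}=U_{g-}\ge0$.

This proves (11).

**Step 2: averaging.** Put $c^i_t=c^i(Z_t,w(Z_t))$, which lies in $[0,\rho\beta]$. Lemma 6 and the stationary independent increments of $X$ give
$$E\Big[\int_s^\infty e^{-\rho(t-s)}I^i_{s,t}\,c^i_t\,dt\ \Big|\ \mathcal F_s\Big]=(\Phi^i_bw)(Z_s).$$
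Multiply (11) by $e^{-\rho t}c^i_t$, integrate in $t$, and take expectations. Since $D$ and $\eta$ are adapted, we obtain
$$E\int_0^\infty e^{-qt}c^i_tD_t\,dt\ge(x'-x)(\Phi^i_bw)(x)+E\int_0^\infty e^{-qs}(KD_s-\eta_s)(\Phi^i_bw)(Z_s)\,ds .$$
Add these two inequalities with weights $1-\theta$ and $\theta$, and use (8). The terms $Kw(Z_t)D_t$ cancel. Writing
$$k=(1-\theta)k^0+\theta k^1,\qquad \lambda_t=(1-\varphi(Z_t))^+,$$
we are left with
$$E\int_0^\infty e^{-qt}\big[q\beta D_t-\lambda_tk(Z_t)D_t+w(Z_t)\eta_t\big]dt\ge(x'-x)\,w(x).$$
Substitution into (10) gives
$$J(\pi)-J(\pi^b)\le\varphi(x)(x'-x)+E\int_0^\infty e^{-qt}\big[(1-\varphi(Z_t))\eta_t-\lambda_tk(Z_t)D_t\big]dt.$$

**Step 3: the last bracket is nonpositive.**

* If $\varphi(Z_t)=1$, it vanishes.
* If $\varphi(Z_t)>1$, then $Z_t<b$ and $l^*_t=\lambda_t=0$. The bracket equals $(1-\varphi(Z_t))l_t\le0$.
* If $\varphi(Z_t)<1$, then $Z_t>b$ and $l^*_t=F(Z_t)$. Since $k(Z_t)$ is a supergradient of $F$ at $Z_t$, the bracket equals
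$$\lambda_t\big[l_t-F(Z_t)-k(Z_t)(U_t-Z_t)\big]\le\lambda_t\,[l_t-F(U_t)]\le0 .$$

This completes the proof. ∎

Taking $x'=x$ shows that **$\pi^b$ is optimal from every $x$ whenever $b\in B$.** Taking the supremum over $\pi$ for general $x'$ then gives
$$V(x')\le V(x)+\varphi(x)(x'-x),\qquad x,x'\ge0.\tag{13}$$

## 5. All optimal thresholds, and uniqueness

**Lemma 11.** *Let $1<\beta<\beta'$. Suppose that $\pi$ is optimal from $x$ for the cost $\beta$, and that $\pi'$ is optimal from $x$ for the cost $\beta'$. Then $U\le U'$ a.s.*

*Proof.* Let $D=U-U'$, with $D_{0-}=0$, and let $\chi$ be as in (3). Define $\pi^\vee$ and $\pi^\wedge$ by
$$(l^\vee,dR^\vee)=\chi\,(l,dR)+(1-\chi)(l',dR'),\qquad (l^\wedge,dR^\wedge)=(1-\chi)(l,dR)+\chi\,(l',dR').$$
By (3), their surpluses are $U'+D^+=U\vee U'$ and $U-D^+=U\wedge U'$. For a.e. $t$ we have $\chi_t=1_{\{U_t>U'_t\}}$, so the rate constraints hold. Hence both are strategies.

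Put
$$a=E\int_0^\infty e^{-qt}\chi_t(l_t-l'_t)\,dt,\qquad d=qE\int_0^\infty e^{-qt}D_t^+\,dt.$$
Apply (10) to $(\pi,\pi^\wedge)$ with cost $\beta$, and to $(\pi^\vee,\pi')$ with cost $\beta'$. Optimality gives
$$(\beta-1)a+\beta d\le0\le(\beta'-1)a+\beta'd .$$
Therefore $\frac{\beta}{\beta-1}d\le-a\le\frac{\beta'}{\beta'-1}d$. Since $\frac{\beta}{\beta-1}>\frac{\beta'}{\beta'-1}$, this forces $d=0$. Right-continuity gives $D^+\equiv0$. ∎

**Proof of Theorem 2(a) and (b).** Let $\pi$ be optimal from $x$, and let $\varepsilon>0$.

We have $W^0(b_++\varepsilon)>\beta-1$. By Lemma 8(iii), this strict inequality persists for costs $\beta'>\beta$ close to $\beta$. So any $b'\in B(\beta')$ satisfies $b'\le b_++\varepsilon$. By Section 4, $\pi^{b'}$ is optimal for $\beta'$. Lemma 11 and (5) now give
$$U\le Z^{x,b'}\le Z^{x,b_+}+\varepsilon.$$

Similarly, for $\beta''<\beta$ close to $\beta$, any $b''\in B(\beta'')$ satisfies $b''\ge b_--\varepsilon$. This is trivial if $b_-<\varepsilon$, and otherwise follows from $W^1(b_--\varepsilon)<\beta-1$. Hence $U\ge Z^{x,b''}\ge Z^{x,b_-}-\varepsilon$. Letting $\varepsilon\downarrow0$ gives
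$$Z^{x,b_-}\le U\le Z^{x,b_+}.\tag{14}$$

If $0\le b<x<b'$, then $Z^{x,b}_t<Z^{x,b'}_t$ for all small $t>0$, because $F>0$ on $(0,\infty)$. Together with (14), this shows that no threshold outside $B$ is optimal from every $x$, which completes (a). It also shows that uniqueness fails from each $x\in(b_-,b_+)$.

Finally, let $b_-=b_+$. Then (14) gives $U=Z$, so $dR-l\,dt=dR^*-l^*dt$. By (4), the measures $dR^*$ and $l^*dt$ are mutually singular. Minimality of the Jordan decomposition gives $dR-dR^*=(l-l^*)dt\ge0$. By (10),
$$0=J(\pi)-J(\pi^{b_+})=-(\beta-1)E\int_0^\infty e^{-qt}(l_t-l_t^*)\,dt .$$
Hence $l=l^*$ a.e. and $R=R^*$. ∎

## 6. Unbounded variation, and constant bounds

**Proof of Theorem 2(c).** Fix $b\in B$.

*Continuity.* Let $Y=Y^{x,b}$ and $T=\inf\{t:m^{x,b}_t\le0\}$. The stopping times $T_n=\inf\{t:Y_t<1/n\}$ increase to $T$. Quasi-left-continuity of $X$ gives $Y_T=\lim Y_{T_n}\le0$ a.s. on $\{T<\infty\}$. So $Y_{T+u}\le X_{T+u}-X_T$ for $u\ge0$.

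By (R) and the strong Markov property of $X$, it follows that $m^{x,b}_t<0$ for all $t>T$. Hence $I^0_t=I^1_t$ for $t\ne T$. Also $k^0=k^1$ outside a countable set, in which $Y$ spends zero time by Lemma 5.

Thus $\Phi^0_b=\Phi^1_b$. By Lemma 8(ii), $w=w_{b,0}=w_{b,1}$ is continuous, and $w(0)=0$. Now (13) shows that $V$ is $C^1$ with $V'=\beta-w$. In particular $V'(0)=\beta$ and $V'(b)=1$.

*Strict concavity.* Let $0\le x<y$. Put $a=(x+y)/2$ and $\varepsilon=(y-x)/5$, and choose $t_0>0$ with $t_0F(y+\varepsilon)\le\varepsilon$. The Lévy process $X_t+at/t_0$ has unbounded variation. By (S), the event
$$\{|X_t+at/t_0|\le\varepsilon\text{ for all }t\le t_0\}$$
has positive probability.

On this event $Y^{x,b}_{t_0}\le x-a+\varepsilon<0$. Also $Y^{y,b}\le y+\varepsilon$ on $[0,t_0]$, so it pays at most $\varepsilon$ in dividends there. Hence $m^{y,b}_{t_0}\ge y-a-2\varepsilon>0$. By right-continuity, $m^{x,b}_t<0<m^{y,b}_t$ on a time interval of positive length. Monotonicity and (6) give
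$$w(y)-w(x)\ge q\beta\,E\int_0^\infty e^{-\rho t}1_{\{m^{x,b}_t<0<m^{y,b}_t\}}\,dt>0 .$$
So $V'$ is strictly decreasing. Since $V'=1$ on $B$ and $V'(0)=\beta>1$, the set $B$ is a single positive point. ∎

**Proof of Theorem 2(d).** Here $K=0$, $\rho=q$ and $c^i\equiv q\beta$. Thus
$$w_{b,0}(x)=\beta P(m^{x,b}_{\mathbf e}>0),\qquad w_{b,1}(x)=\beta\,(1-\nu_b(x)).$$
Since $Y^{b,b}=b+Y^{0,0}$, we get $W^0(b)=\beta P(M<b)$ and $W^1(b)=\beta P(M\le b)$. This gives the formula for $B$. Its right endpoint is $\inf\{b>0:\beta P(M>b)<1\}=b^*$. The formula for $V'$ follows from the proof of (c). ∎

Uniqueness can fail in the bounded variation case. Let $-X$ be a Poisson process of rate $\mu$, and take $F\equiv\alpha$ and $\beta=1+q/\mu$. Then $M$ is geometric with $P(M\ge1)=1/\beta$, so $B=[0,1]$.

## 7. Proof of Theorem 3

Let $a_n=2^{-5^n}$ for $n\ge1$, so that $a_{n+1}=a_n^5$. Define
$$X=\sum_{n\ge1}a_n(N^n-\tilde N^n),$$
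where the $N^n$ and $\tilde N^n$ are independent Poisson processes of rate $1/a_n$. The series converges in $L^2$ to a symmetric Lévy process with bounded jumps. It has unbounded variation, because $\int|z|\,\Pi(dz)=\sum_n2=\infty$.

Let $H=-\inf_{t\le\mathbf e}X_t$. The sum of the first $n$ terms of the series takes values in $a_n\mathbb Z$. The remainder is a martingale whose variance at time $t$ is at most $4a_{n+1}t$. Doob's inequality gives
$$P\big(\operatorname{dist}(H,a_n\mathbb Z)>a_n^2\big)\le\frac{4a_{n+1}}{q\,a_n^4}=\frac{4a_n}{q}.$$
By the Borel–Cantelli lemma, $H$ lies a.s. in
$$\mathcal N=\{y:\ \operatorname{dist}(y,a_n\mathbb Z)\le a_n^2\text{ for all large }n\}.$$
This set is Lebesgue-null, since the $n$th condition defines a set of measure $2a_n$ in each unit interval. Also $H>0$ a.s. by (R).

Fix $b>0$. The event $\Gamma=\{\sup_{t\le\mathbf e}|X_t|<b/2\}$ has positive probability. On $\Gamma$, for every $x\in[0,b/2]$, we have $Y^{x,b}=x+X$ on $[0,\mathbf e]$. Hence, by (5), for $0\le x<y\le b/2$,
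$$\nu_b(x)-\nu_b(y)=P\big(m^{x,b}_{\mathbf e}<0\le m^{y,b}_{\mathbf e}\big)\ge P(\Gamma,\ x<H\le y).$$
So the Stieltjes measure $-d\nu_b$ gives mass at least $P(\Gamma)>0$ to the null set $\mathcal N\cap(0,b/2)$. Thus $\nu_b$ is not locally absolutely continuous on $(0,\infty)$. By Theorem 2(c) and (d), neither is $V'=\beta\nu_{b^*}$. ∎

## 8. The running-cost problem

Noba, Pérez and Yamazaki [NPY] minimize
$$E\int_0^\infty e^{-qt}\big(f(U_t)+p\,l_t\big)dt,\qquad U_t=x+X_t-\int_0^tl_s\,ds,\qquad l_t\in[0,\alpha].$$
Here $p\in\mathbb R$, the function $f$ is convex, $C^1$ and of polynomial growth, and $|X_1|$ has an exponential moment. Define the refracted process by (1), with constant rate $\alpha$, for any real threshold $b$. Put
$$G_b(x)=E\int_0^\infty e^{-qt}f'(Y^{x,b}_t)\,dt,\qquad b^\circ=\inf\{b\in\mathbb R:G_b(b)\ge p\}.$$
The thresholds $+\infty$ and $-\infty$ mean $l\equiv0$ and $l\equiv\alpha$. They prove that refraction at $b^\circ$ is optimal, assuming (N1) and an analogue of (N2).

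**Corollary 12.** *Refraction at $b^\circ$ is optimal without these two assumptions.*

*Proof.* The process $Y=Y^{x,b^\circ}$ exists by Theorem 1. Let $l^*$ be its control. By convexity, Fubini's theorem and the Markov property, the cost of any $l$ minus the cost of $l^*$ is at least
$$E\int_0^\infty e^{-qt}\big[f'(Y_t)(U_t-Y_t)+p(l_t-l^*_t)\big]dt=E\int_0^\infty e^{-qs}(l_s-l^*_s)\big(p-G_{b^\circ}(Y_s)\big)ds.$$
The function $G_{b^\circ}$ is nondecreasing by Lemma 4. Since $Y^{b,b}=b+Y^{0,0}$, the map $b\mapsto G_b(b)$ is continuous and nondecreasing, with limits $f'(\pm\infty)/q$. Therefore:

* if $b^\circ$ is finite, then $G_{b^\circ}(b^\circ)=p$;
* if $b^\circ=+\infty$, then $f'\le qp$ everywhere;
* if $b^\circ=-\infty$, then $f'\ge qp$ everywhere.

In each case the last integrand is nonnegative. ∎
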